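\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\title{Chirality and Optimal Sampling of a $\mathbb{Z}_q$ Model in Oscillator Networks at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of pinned oscillators can reproduce all energies and equilibria of a chiral $\mathbb{Z}_q$ model and still sample the wrong distribution, because thermal fluctuations probe the coupling between the grid points. We show, with no assumption on how the coupling was constructed, that the sampled model is chiral if and only if the coupling has an odd part, the only exception being couplings of period $4\pi/q$. We then determine how accurately the Boltzmann distribution can be sampled. With $r$ harmonics per Fourier mode of the kernel, $r$ even, and reduced pinning $\kappa\ge10r$, the least error per spin of a bounded coupling is $[\Theta(r/\kappa)]^r$, uniformly over networks of bounded local coupling strength. An explicit realization attains this rate; it is asymptotically unique and treats mirror kernels alike. The known minimal realization has error $\Theta(1/\kappa)$, which a change of gains alone lowers to $\Theta(1/\kappa^2)$. With unlimited harmonics the least error is $e^{-2\kappa}$, up to a power of $\kappa$. The pinning needed for error $\varepsilon$ therefore drops from order $1/\varepsilon$ to $\frac12\ln(1/\varepsilon)$ at leading order, and the factor $\frac12$ is optimal.
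\end{abstract}

\maketitle

\textit{Introduction.}---Discrete spins whose interaction prefers one sense of rotation underlie the chiral clock models of commensurate and incommensurate order \cite{ostlund,huse}. An oscillator locked to a signal at $q$ times its frequency has $q$ preferred phases and can serve as such a spin. With noise, a network of analog spins becomes a sampler, of interest for statistical physics and machine learning as well as for optimization \cite{wang,bohm,potts}. Its output is obtained by rounding each phase to the nearest preferred value. What the user observes is the distribution of these rounded states, so it is this distribution that should have the symmetry and the weights of the discrete model.

Energies and equilibria depend only on the values and slopes of the coupling on the grid. The probability of a rounded state is an integral over a whole cell and depends on the coupling everywhere. Stronger pinning narrows the fluctuations, but it also raises the barriers between states, and switching slows exponentially \cite{kramers}. Two questions follow: which part of the coupling makes the sampled model chiral, and how little pinning suffices to sample it accurately?

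The closest work is that of Cheng and Lin \cite{chiral}. They identify the chirality of a kernel with the odd part of the coupling for rules that match the grid values and commute with reflection. They also construct the unique lowest-degree coupling that preserves all energies and equilibria. At finite temperature they give a numerical example of spurious chirality and observe an offset from the discrete Boltzmann values. For the Potts kernel, the same authors proved that lower-energy states are more probable at strong pinning if only phases in a small window are accepted \cite{potts}. Boltzmann sampling by strongly confined continuous variables, with its Arrhenius cost, is studied in Ref.~\cite{tupper}, and the Gibbs property of rounded rotator models in Ref.~\cite{enter}. We know of no earlier determination of the best attainable sampling error.

Here we answer both questions. Theorem~1 removes both hypotheses of the chirality criterion of Ref.~\cite{chiral} and turns it into a statement about the observed distribution. Theorem~2 gives the optimal error for each even number of harmonics per mode; the minimal realization of Ref.~\cite{chiral} is its lowest case in the limit of infinite pinning. Theorem~3 finds the limit that no number of harmonics can overcome. The interpolating polynomials that we start from are classical \cite{jackson,kress}, as are several of our tools, which we credit where they are used. All results are analytical, and the longer proofs are in the appended Supplemental Material (SM).

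\textit{Discrete model and sampled model.}---We adopt the setting of Ref.~\cite{chiral}. Spins $s_1,\dots,s_N\in\mathbb{Z}_q$, $q\ge2$, interact along oriented edges through a nonconstant real kernel $f$,
\begin{equation}
H_f(\mathbf{s})=-\sum_{(i,j)\in\mathcal{E}}J_{ij}f(s_i-s_j).
\end{equation}
The kernel is chiral if it differs from $f^{\rm R}(k)=f(-k)$. State $k$ is encoded by the phase $x_k=2\pi k/q$, and the oscillators have energy
\begin{equation}
E=-K\sum_{(i,j)\in\mathcal{E}}J_{ij}\,g(\theta_i-\theta_j)-\frac{K_{\rm s}}{q}\sum_i\cos q\theta_i ,
\end{equation}
where the coupling $g$ is real, continuous, and $2\pi$-periodic. Langevin dynamics at temperature $T$ has stationary density $\propto e^{-E/T}$. Rounding the phases gives the \emph{sampled model} $P_g(\mathbf{s})$. The target is $P_f(\mathbf{s})\propto e^{-KH_f(\mathbf{s})/T}$.

Put $\beta_{ij}=KJ_{ij}/T$ and $\kappa=K_{\rm s}/(qT)$. Writing $\theta_i=x_{s_i}+\xi_i$ gives $P_g\propto W$, with
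\begin{equation}
W(\mathbf{s})=\Big\langle\exp\sum_{(i,j)\in\mathcal{E}}\beta_{ij}\,g(x_{s_i-s_j}+\xi_i-\xi_j)\Big\rangle .
\label{eq:W}
\end{equation}
Brackets denote an average over independent deviations with density $\rho(\xi)\propto e^{\kappa\cos q\xi}$ on $|\xi|\le\pi/q$. We write $U=\xi-\xi'$ for the difference of two deviations and $\hat\rho_m=\av{\cos m\xi}$.

Fix any $B>0$. A \emph{network} is a finite oriented graph with real couplings such that the $|\beta_{ij}|$ at each vertex sum to at most $B$. The sampled model is chiral if $P_g(\mathbf{s})\ne P_g(-\mathbf{s})$ for some network and some $\mathbf{s}$. Its error is the largest free-energy error per spin, in units of $T$:
\begin{equation}
\D(g)=\sup_{\text{networks}}\ \frac1N\max_{\mathbf{s}}\Big|\ln\frac{P_g(\mathbf{s})}{P_f(\mathbf{s})}\Big| .
\end{equation}
On every network, the total variation distance between $P_g$ and $P_f$ is at most $N\D(g)$.

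\textit{Theorem 1 (Sampled chirality is the odd part).}---Let $0\le\kappa<\infty$. The sampled model is nonchiral if and only if $g$ is even or $g(x+4\pi/q)=g(x)$ for all $x$.

Sufficiency is immediate from Eq.~(\ref{eq:W}). For even $g$, reverse all $\xi_i$. In the periodic case, note that $x_k-x_{-k}$ is a multiple of $4\pi/q$. For necessity, we show that the identities $W(\mathbf{s})=W(-\mathbf{s})$ produce a symmetry of the coupling that exchanges the cells $k$ and $-k$. This symmetry must be a reflection or a rotation, and these give the two cases [SM, Sec.~S1].

If $g(x_k)=f(k)$, the periodic case can occur only when $f(k+2)=f(k)$, that is, when the model is an Ising model of the parities. For every other nonchiral kernel, \emph{any} odd part produces spurious chirality, even one that vanishes on a neighborhood of the grid. The failure found for one function in Ref.~\cite{chiral} is thus general, and on these kernels equivariance is necessary as well as sufficient.

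\textit{Two obstructions.}---Correct symmetry does not give correct weights. Let $\omega=e^{2\pi i/q}$ and $f(k)=\sum_{\nu=0}^{q-1}F_\nu\omega^{\nu k}$. The minimal realization of Ref.~\cite{chiral} is
\begin{equation}
g_2(x)=F_0+\sum_{\nu=1}^{q-1}F_\nu\Big[\frac{q-\nu}{q}e^{i\nu x}+\frac{\nu}{q}e^{i(\nu-q)x}\Big],
\label{eq:g2}
\end{equation}
or the same function with $F_0$ replaced by $F_0\cos qx$. Both satisfy $g(x_k)=f(k)$ and $g'(x_k)=0$. On a single edge with spin difference $k$, Taylor expansion gives
\begin{equation}
\ln W=\beta f(k)+\beta g''(x_k)\av{\xi^2}+O(\kappa^{-2}),
\end{equation}
where $\av{\xi^2}\sim1/(q^2\kappa)$. For $\nu\neq0$ the curvatures $g''(x_k)$ have Fourier coefficients $-\nu(q-\nu)F_\nu$, so they depend on $k$. The error is therefore at least of order $1/\kappa$ for every nonconstant kernel. Equation~(\ref{eq:upper}) below shows that this is its exact order.

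The second obstruction is that no coupling is exact, even on three spins. Take edges $(0,1)$ and $(0,2)$ with the same $\beta\ne0$, and put
\[
v_k(\xi)=e^{-\beta f(k)}\av{e^{\beta g(x_k+\xi-\xi')}}_{\xi'}.
\]
If $P_g=P_f$, then $\av{v_kv_l}$ is independent of $k$ and $l$, so $\av{(v_k-v_l)^2}=0$. By continuity, all $v_k$ equal one positive function $v$ on the closed cell. Since $x_k+\pi/q=x_{k+1}-\pi/q$, we obtain $e^{\beta[f(k+1)-f(k)]}=v(\pi/q)/v(-\pi/q)$ for every $k$. The increments of $f$ are then equal and sum to zero, which contradicts our assumption that $f$ is nonconstant.

\textit{Thermally faithful realizations.}---The aim is therefore the smallest error. A coupling of growing amplitude could itself act as pinning, so we fix any $A\ge8\sum_{\nu=0}^{q-1}|F_\nu|$ and consider couplings with $|g|\le A$. They may depend on $\kappa$ and need not match $f$ on the grid. Positive constants $c$ and $C$ depend only on $q$, $f$, $A$, and $B$.

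Let $c_m$ be the Fourier coefficients of $g$. The harmonics $m\equiv\nu\pmod q$, of either sign, form \emph{class} $\nu$. A class $\nu\ne0$ is \emph{active} if $F_\nu\ne0$. Define $Y_k=g(x_k+U)-f(k)$, $\bar g(x)=\av{g(x-\xi)}$, and
\begin{equation}
\psi_\nu(x)=\frac1q\sum_k\omega^{-\nu k}\bar g(x_k+x)=\sum_{m\equiv\nu}c_m\hat\rho_me^{imx}.
\label{eq:psi}
\end{equation}
The error on all networks is controlled from both sides by averages over at most two deviations.

\textit{Proposition.}---For every coupling and every $\nu\ne0$,
\begin{align}
\D(g)&\le B\max_k|\av{Y_k}|+\tfrac14B^2e^{2AB}\max_k\av{Y_k^2},\label{eq:upper}\\
\D(g)&\ge c\,\av{|\psi_\nu(\xi)-F_\nu|^2}.\label{eq:lower}
\end{align}
The proof is in [SM, Sec.~S2]. Equation~(\ref{eq:upper}) calls for a coupling that is flat near the grid and whose \emph{thermal averages} equal the kernel.

For even $r\ge2$ and $1\le\nu<q$, let $M_\nu=\{\nu+qj:-r/2\le j<r/2\}$ be the $r$ lowest harmonics of class $\nu$. Set
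\begin{equation}
\varphi_\nu(x)=\sum_{m\in M_\nu}w_me^{imx},\quad
w_m=\prod_{n\in M_\nu\setminus\{m\}}\frac{n}{n-m}.
\label{eq:phi}
\end{equation}
The $w_m$ are the Lagrange weights for evaluating a polynomial at zero, so $\sum_m w_mm^j=\delta_{j0}$ for $0\le j<r$. Hence $\varphi_\nu(u)=1+O(u^r)$, while $\varphi_\nu(x_k+u)=\omega^{\nu k}\varphi_\nu(u)$. Fluctuations reduce this function on average by the real factor
\begin{equation}
d_\nu=\av{\varphi_\nu(U)}=\sum_{m\in M_\nu}w_m\hat\rho_m^2,
\end{equation}
an analog of the Debye--Waller factor. We define
\begin{equation}
g_r=F_0+\sum_{\nu=1}^{q-1}F_\nu\varphi_\nu,\qquad
g_r^\ast=F_0+\sum_{\nu=1}^{q-1}\frac{F_\nu}{d_\nu}\varphi_\nu .
\label{eq:gr}
\end{equation}
The first is a trigonometric Hermite interpolant \cite{jackson,kress} and reduces to Eq.~(\ref{eq:g2}) at $r=2$. The second is its thermal correction. Both are real, because $w_{-m}=w_m$ and $d_{q-\nu}=d_\nu$, and both have degree at most $rq/2-1$.

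\textit{Theorem 2 (Optimal realization).}---(a) For even $r\ge2$ and $\kappa\ge10r$, we have $|g_r^\ast|\le A$ and
\begin{equation}
\D(g_r^\ast)\le(Cr/\kappa)^r .
\end{equation}
(b) Let $1\le r\le\kappa$ be an integer. If $g$ has at most $r$ harmonics, of any frequencies, in some active class, then
\begin{equation}
\D(g)\ge(cr/\kappa)^r .
\end{equation}
(c) Fix an even $r$ and let $\kappa\to\infty$. Every family of couplings with nonzero harmonics in $\bigcup_\nu M_\nu$ and error $o(\kappa^{1-r})$ converges to $g_r$, up to additive constants.

The proof uses two estimates. First, $|\varphi_\nu|\le4$ and
\begin{equation}
\av{|\varphi_\nu(U)-1|^2},\ \av{|\varphi_\nu(\xi)-1|^2}\le(5r/\kappa)^r
\label{eq:flat}
\end{equation}
for $\kappa\ge1$ [SM, Sec.~S3]. Second, a short exponential sum cannot be much flatter than this. If $\psi=\sum_{j=0}^ra_je^{im_j\xi}$, with distinct integers $m_j$ and $1\le r\le\kappa$, then [SM, Sec.~S4]
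\begin{equation}
\av{|\psi|^2}\ge\frac14\Big(\frac{r}{500q^2\kappa}\Big)^r\max_j|a_j|^2 .
\label{eq:turan}
\end{equation}

For (a), Eq.~(\ref{eq:flat}) gives $|d_\nu-1|\le2^{-r/2}\le\frac12$, and so $|g_r^\ast|\le A$. In
\[
Y_k=\sum_{\nu\ne0}F_\nu\omega^{\nu k}\big[\varphi_\nu(U)/d_\nu-1\big]
\]
each bracket has mean zero and mean square at most $4(5r/\kappa)^r$. Thus $\av{Y_k}=0$ and $\av{Y_k^2}\le A^2(5r/\kappa)^r$, and Eq.~(\ref{eq:upper}) applies. For (b), $\psi_\nu-F_\nu$ has at most $r+1$ terms, one of which is the nonzero constant $-F_\nu$. Equations~(\ref{eq:lower}) and (\ref{eq:turan}) give the bound. For (c), the $r$-term sum $\psi_\nu-F_\nu\varphi_\nu$ has mean square $O(\D+\kappa^{-r})$ by Eqs.~(\ref{eq:lower}) and (\ref{eq:flat}). Equation~(\ref{eq:turan}), with $r-1$ in place of $r$, gives
\[
|c_m\hat\rho_m-F_\nu w_m|^2=O(\kappa^{r-1}\D+\kappa^{-1})\to0 .
\]
Since $\hat\rho_m\to1$, this completes the proof.

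The degree is also optimal. Below degree $rq/2-1$, class $1$ has fewer than $r$ harmonics, so (b) excludes the rate $\kappa^{-r}$ whenever $F_1\ne0$. Moreover, for fixed $r\ge4$ the optimal rate is compatible with exact energies and equilibria. A variant of $g_r^\ast$ with the same harmonics has $g(x_k)=f(k)$, $g'(x_k)=0$, and error $O(\kappa^{-r})$ [SM, Sec.~S3].

\textit{Corollary 1 (The optimal realization preserves chirality).}---The rules $f\mapsto g_r$ and $f\mapsto g_r^\ast$ send $f^{\rm R}$ to the reflected coupling. For both, the sampled model is chiral if and only if $f$ is.

Indeed, reflecting $f$ exchanges $F_\nu$ and $F_{q-\nu}$, which exchanges $c_m$ and $c_{-m}$ in Eq.~(\ref{eq:gr}). A nonchiral kernel thus has an even coupling. A chiral kernel has a nonreal $F_\nu$, necessarily with $2\nu\not\equiv0\pmod q$. Its coupling is then neither even nor $4\pi/q$-periodic, and Theorem~1 applies.

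\textit{Theorem 3 (The barrier limits the accuracy).}---For every coupling and every $\kappa\ge0$,
\begin{equation}
\D(g)\ge c\,e^{-2\kappa}.
\label{eq:floor}
\end{equation}
The exponent is attained: for even $r\ge2$ and $\kappa\ge1$,
\begin{equation}
\D(g_r)\le C\kappa\sqrt r\;e^{-2\kappa+2\kappa^2/r}.
\label{eq:attain}
\end{equation}

The lower bound comes from the cell boundary. For an active class, $\psi_\nu(\pi/q)=\omega^\nu\psi_\nu(-\pi/q)$. At one end of the cell we therefore have $|\psi_\nu-F_\nu|\ge a$, where $a=|F_\nu||1-\omega^\nu|/2>0$. The density $\rho$, extended by zero, has total variation $2\rho(0)$. Hence $\bar g$ and $\psi_\nu$ have Lipschitz constant at most $2A\rho(0)$, and $|\psi_\nu-F_\nu|\ge a/2$ on an interval of length $a/[4A\rho(0)]$. This interval fits in the cell because $a\le A$ and $\rho(0)\ge q/2\pi$. Since $\rho\ge\rho(0)e^{-2\kappa}$ there,
\[
\av{|\psi_\nu-F_\nu|^2}\ge\frac{a^3}{16A}e^{-2\kappa},
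\]
and Eq.~(\ref{eq:lower}) gives Eq.~(\ref{eq:floor}). Equation~(\ref{eq:attain}) is proved in [SM, Sec.~S5].

\textit{Corollary 2 (Logarithmic pinning).}---Let $L=\ln(1/\varepsilon)$ and $\varepsilon\to0$. Error $\D\le\varepsilon$ requires $\kappa\ge\frac12L-O(1)$, and it is reached with $\kappa=\frac12L+\ln L+O(1)$. Pinning of order $L$ can be combined with $O(L)$ harmonics per active class, but not with $o(L)$.

The first statement is Theorem~3 with $r=2\lceil\kappa^2\rceil$. For the second, $\kappa=2L$ and $r=2\lceil\kappa\rceil$ suffice in Eq.~(\ref{eq:attain}). Conversely, suppose that $\kappa=O(L)$ and that an active class has at most $r=o(L)$ harmonics. Then $r\le\kappa$ by the first statement. Theorem~2(b) requires $r\ln[\kappa/(cr)]\ge L$, whereas the left side is $o(L)$.

Replacing $\varepsilon$ by $\varepsilon/N$ gives total variation error $\varepsilon$ on any $N$-spin network with $\kappa\sim\frac12\ln(N/\varepsilon)$. The couplings $g_r$ used here also preserve all discrete energies and equilibria. An isolated oscillator has barrier $2\kappa T$, so its Arrhenius factor is $e^{2\kappa}$. At error $\D\le\varepsilon$, this factor is at least $e^{c/\varepsilon}$ for the minimal realization. It is $O(\varepsilon^{-1}L^2)$ for the realization above, and no coupling brings it below $c/\varepsilon$.

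\textit{Phase shifts and gains.}---The corrected couplings fit the architecture of Ref.~\cite{chiral}, in which every harmonic has its own gain and direction-dependent delay. Through an edge $(i,j)$, the harmonics $\pm m$ of $g_r^\ast$ add $-KJ_{ij}R_m\sin[m(\theta_i-\theta_j)+\alpha_m]$ to $\dot\theta_i$. The reverse channel has shift $-\alpha_m$. For $m>0$ in $M_\nu$,
\begin{equation}
R_m=\frac{2m|F_\nu w_m|}{d_\nu},\qquad
\alpha_m=\arg F_\nu+\pi\lfloor m/q\rfloor ,
\end{equation}
because exactly $\lfloor m/q\rfloor$ factors in Eq.~(\ref{eq:phi}) are negative. The shifts, which carry the chirality, are independent of temperature, pinning, and order $r$. All thermal corrections lie in the gains.

At $r=2$ no new channel is needed. Multiplying gain $m$ of Eq.~(\ref{eq:g2}) by
\begin{equation}
\frac1{d_m}=1+\frac{m(q-m)T}{qK_{\rm s}}+O(\kappa^{-2})
\end{equation}
lowers the error from $\Theta(\kappa^{-1})$ to $\Theta(\kappa^{-2})$. For an Ising machine, one extra harmonic gives $g_4=\frac98\cos x-\frac18\cos3x$, and the corrected coupling $g_4/d_1$ has error $\Theta(\kappa^{-4})$.

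\textit{Conclusion.}---Outside one explicit periodic family, every odd part of a coupling is visible in the rounded statistics. The accuracy of these statistics is set by the number of harmonics per Fourier mode, until it reaches a limit fixed by the pinning barrier. Explicit equivariant couplings attain the optimal rate in the first regime and the optimal exponent in the second. These results concern the stationary distribution of the phase model. The constants in our upper bounds grow exponentially with $AB$ and have not been optimized, and we do not bound the mixing time of an interacting network.

\onecolumngrid
\section*{Supplemental Material}

\subsection*{S1. Necessity in Theorem 1}

The argument adapts the reconstruction of a kernel from its sampled arrays in the theory of graph limits \cite{bcl,ls}, and the uniqueness of uniformly distributed measures \cite{christensen}. Assume that the sampled model is nonchiral and that $g$ is nonconstant. Write $g(x)=G(nx)$, where $n\ge1$ is an integer and $G$ has least period $2\pi$. Let $\mu_k$ be the law of $n(x_k+\xi)$ on the circle.

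\textit{Equal arrays.}---Put $s_i=i\bmod q$ for $i\ge1$. Take a sequence of independent $y_i\sim\mu_{s_i}$ and a sequence of independent $y_i'\sim\mu_{-s_i}$. On the graph with edges $(i,j)$, $i<j\le N$, the weights $W(\mathbf{s})$ and $W(-\mathbf{s})$ are the moment generating functions of the bounded arrays $G(y_i-y_j)$ and $G(y_i'-y_j')$. They agree for all small $\beta_{ij}$ and all $N$, so the two infinite arrays have the same law. Draw the array first, and then draw each sequence from its conditional law given the array. Almost surely,
\begin{equation}
G(y_i-y_j)=G(y_i'-y_j')\qquad(i<j).
\tag{S1}\label{eq:array}
\end{equation}
Also almost surely, the empirical measures of $y_i$ and $y'_i$ along $i\equiv k$ converge to $\mu_k$ and $\mu_{-k}$. Fix an outcome with both properties. Every tail of either sequence is dense, because $\sum_k\mu_k$ has full support.

\textit{A symmetry.}---Define $\delta(y,y')=\max_z|G(y-z)-G(y'-z)|$. This is a rotation-invariant metric, since $G$ has no smaller period. It is continuous, so by compactness it induces the usual topology. Equation~(\ref{eq:array}) and the density of the tails give $\delta(y_i,y_j)=\delta(y_i',y_j')$. Hence $y_i\mapsto y_i'$ extends to a bijective $\delta$-isometry $\tau$ of the circle. Passing to limits in Eq.~(\ref{eq:array}) and in the empirical measures gives
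\[
G(\tau y-\tau z)=G(y-z),\qquad \tau_*\mu_k=\mu_{-k}.
\]

\textit{The symmetry is rigid.}---Let $\lambda$ be arc length. All $\delta$-balls of a given radius have the same $\lambda$-measure, and $\tau$ permutes them. Thus $\tau_*\lambda$ and $\lambda$ agree on all balls. Equivalently, they have the same convolution with the normalized indicator of each ball about $0$. These indicators form an approximate identity, so $\tau_*\lambda=\lambda$. A homeomorphism of the circle that preserves arc length has the form $\tau y=a\pm y$.

If the sign is negative, then $G(z-y)=G(y-z)$, and $g$ is even. If it is positive, rotation by $a$ preserves $\mu_0$, and therefore also its translate $\mu_1$. Then $\mu_1=\tau_*\mu_1=\mu_{-1}$, so $\mu_0$ is invariant under rotation by $4\pi n/q$. The density of $\mu_0$ is continuous apart from an upward jump at $-n\pi/q$ and a downward jump at $n\pi/q$. If these points coincide on the circle, then $2\pi n/q\equiv0\pmod{2\pi}$. Otherwise the rotation must fix the unique upward jump. In both cases $4\pi n/q\equiv0\pmod{2\pi}$, and $g$ has period $4\pi/q$.

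\subsection*{S2. Proof of the Proposition}

Let $\Delta(\mathbf{s})=\ln W(\mathbf{s})-\sum\beta_{ij}f(s_i-s_j)$, so that $P_g\propto P_fe^{\Delta}$. Since both distributions are normalized,
\begin{equation}
\max_{\mathbf{s}}|\ln(P_g/P_f)|\le\max\Delta-\min\Delta\le2N\D .
\tag{S2}\label{eq:osc}
\end{equation}
We use two published inequalities. Finner's inequality \cite{finner} concerns nonnegative functions $h_e$, each depending on a subset $e$ of a family of independent variables. It states that $\av{\prod_eh_e^{t_e}}\le\prod_e\av{h_e}^{t_e}$ if $t_e\ge0$ and $\sum_{e\ni i}t_e\le1$ for every $i$. Hoeffding's lemma \cite{hoeffding} states that $\ln\av{e^{tX}}\le t\av X+t^2\ell^2/8$ if $X$ lies in an interval of length $\ell$.

\textit{Upper bound.}---Put $V_1=\max_k|\av{Y_k}|$ and $V_2=\max_k\av{Y_k^2}$. Take $t_e=|\beta_e|/B$, so that $\sum_et_e\le N/2$. Since $|Y_k|\le2A$, Taylor's theorem gives $\ln\av{e^{\pm BY_k}}\le BV_1+\frac12B^2e^{2AB}V_2$. The inequalities of Jensen and Finner now give
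\[
-\tfrac N2BV_1\le\Delta(\mathbf{s})\le\tfrac N2\big(BV_1+\tfrac12B^2e^{2AB}V_2\big).
\]
Together with Eq.~(\ref{eq:osc}), this is Eq.~(\ref{eq:upper}).

\textit{Lower bound.}---Let $Z_k(\xi)=\bar g(x_k+\xi)-\bar g(\xi)-f(k)+f(0)$. For $\nu\ne0$ we have $\psi_\nu-F_\nu=q^{-1}\sum_k\omega^{-\nu k}Z_k$, so it suffices to show $\av{Z_k^2}\le C\D$. Fix $k$ and write $Z=Z_k$. Since $|Z|\le4A$, we may assume $\D\le\min(1,B^2)$. We bound the mean and the variance of $Z$ separately.

On a single edge with coupling $0<\beta\le B$ and spin difference $k$, the value of $\Delta$ lies between $\beta\av{Y_k}$ and $\beta\av{Y_k}+\beta^2A^2/2$. Comparing the differences $k$ and $0$ in Eq.~(\ref{eq:osc}) gives $|\av Z|\le4\D/\beta+\beta A^2/2$. Letting $\beta\to\sqrt\D$ yields $\av Z^2\le C\D$.

For the variance, take a complete bipartite graph with $2n$ vertices on each side, oriented from left to right. On each side, give $n$ vertices the sign $\sigma=+1$ and $n$ the sign $\sigma=-1$. Set $\beta_{ij}=b\sigma_i\sigma_j/n$ with $b=\min\{B/2,1/(4A)\}$. In configuration $\mathbf{s}$, the left spins are $0$ and the right spins are $-k$. Configuration $\mathbf{s}'$ differs in that the right spins of negative sign are $0$. The left signs sum to zero, so $\Delta=\ln W$ for both.

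For $\mathbf{s}'$, the mean of the exponent in Eq.~(\ref{eq:W}) over the right deviations is $b\sum_{i\,\rm left}\sigma_iZ(\xi_i)$. By Jensen's inequality,
\[
W(\mathbf{s}')\ge\big(\av{e^{bZ}}\av{e^{-bZ}}\big)^n
=\av{\cosh b[Z(\xi)-Z(\xi')]}^n\ge(1+b^2\operatorname{Var}Z)^n .
\]
For $\mathbf{s}$, group the right vertices in pairs of opposite sign. A pair with deviations $\eta,\eta'$ contributes $bS$ to the exponent, where
\[
S=\frac1n\sum_{i\,\rm left}\sigma_i\big[g(x_k+\xi_i-\eta)-g(x_k+\xi_i-\eta')\big].
\]
Since $S$ is antisymmetric in $\eta,\eta'$ and $\cosh t\le e^{t^2/2}$, Jensen's inequality gives
\[
W(\mathbf{s})=\big\langle\av{\cosh bS}_{\eta,\eta'}^{\,n}\big\rangle\le\av{e^{nb^2S^2/2}} .
\]
For fixed $\eta,\eta'$, the variable $S$ has mean zero and is a sum of $2n$ independent terms, each in an interval of length $4A/n$. Hoeffding's lemma gives $\av{e^{tS}}\le e^{4A^2t^2/n}$. With an independent standard Gaussian $\zeta$,
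\[
\av{e^{nb^2S^2/2}}=\av{e^{\sqrt n\,b\zeta S}}\le\av{e^{4A^2b^2\zeta^2}}=(1-8A^2b^2)^{-1/2}\le\sqrt2 .
\]
Equation~(\ref{eq:osc}) with $N=4n$ now gives $n\ln(1+b^2\operatorname{Var}Z)-\ln\sqrt2\le8n\D$. Letting $n\to\infty$ yields $\operatorname{Var}Z\le(e^{8\D}-1)/b^2\le C\D$, which proves Eq.~(\ref{eq:lower}).

\subsection*{S3. Estimates for the flat interpolants}

\textit{Fluctuations.}---Let $\kappa\ge1$. The variable $t=q\xi$ has density $e^{-\kappa(1-\cos t)}/z$ on $[-\pi,\pi]$, where $2t^2/\pi^2\le1-\cos t\le t^2/2$. Restricting the integral to $|t|\le\kappa^{-1/2}$ for a lower bound, and using Gaussian integrals for upper bounds, gives
\begin{equation}
\kappa^{-1/2}\le z\le4\kappa^{-1/2},\qquad
\av{(q\xi)^{2r}}\le4(2r-1)!!\Big(\frac{\pi^2}{4\kappa}\Big)^r\le\Big(\frac{5r}{\kappa}\Big)^r\quad(r\ge2).
\tag{S3}\label{eq:moments}
\end{equation}
The last step uses $(2r-1)!!\le r^r$. By convexity, $\av{(qU/2)^{2r}}\le\av{(q\xi)^{2r}}$.

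\textit{Pointwise bounds.}---By the Vandermonde determinant, the sums with frequencies in $M_\nu$ that vanish to order $r-1$ at zero form a one-dimensional space. Both $\varphi_\nu'$ and $e^{i(\nu-q/2)x}\sin^{r-1}(qx/2)$ are nonzero members of it. Therefore
\begin{equation}
\varphi_\nu'(x)=\Lambda\,e^{i(\nu-q/2)x}\sin^{r-1}(qx/2),\qquad\Lambda\ne0 .
\tag{S4}\label{eq:deriv}
\end{equation}
For $q=2$ this is the familiar form of a maximally flat filter \cite{daubechies}. Let $I_r=\int_{-\pi/2}^{\pi/2}\cos^rt\,dt$. Integrating Eq.~(\ref{eq:deriv}) over $[0,2\pi/q]$ gives
\[
2\ge|\omega^\nu-1|=\frac{2|\Lambda|}{q}\int_{-\pi/2}^{\pi/2}\cos\Big[\Big(\frac{2\nu}{q}-1\Big)t\Big]\cos^{r-1}t\,dt\ge\frac{2|\Lambda|}{q}I_r .
\]
Hence $|\varphi_\nu(u)-1|\le(2/I_r)\int_0^{q|u|/2}\sin^{r-1}t\,dt$ for $|u|\le2\pi/q$. The Wallis identities give $I_r^2\ge I_rI_{r+1}=2\pi/(r+1)\ge\pi/r$ and $I_{r-1}/I_r\le I_{r-1}/I_{r+1}=(r+1)/r$. Using $\sin t\le t$, and $t\le\frac\pi2\sin t$ on $[0,\pi/2]$, we obtain
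\begin{equation}
|\varphi_\nu(u)-1|\le
\begin{cases}
\min\{3,\ |qu/2|^r\}, & |u|\le2\pi/q,\\[2pt]
\sqrt{\pi r}\,\sin^r(qu/2), & |u|\le\pi/q .
\end{cases}
\tag{S5}\label{eq:point}
\end{equation}
Since $|\varphi_\nu|$ has period $2\pi/q$, the first line gives $|\varphi_\nu|\le4$ everywhere. With Eq.~(\ref{eq:moments}) it also gives Eq.~(\ref{eq:flat}).

\textit{Exact energies and equilibria.}---Fix an even $r\ge4$, let $\kappa\to\infty$, and indicate the order by a superscript. In $g_r$, replace $\varphi_\nu^{(r)}$ by
\[
\tilde\varphi_\nu=(1-a_\nu)\varphi_\nu^{(r)}+a_\nu\varphi_\nu^{(r-2)},\qquad
a_\nu=\frac{1-d_\nu^{(r)}}{d_\nu^{(r-2)}-d_\nu^{(r)}} .
\]
Then $\tilde\varphi_\nu(0)=1$, $\tilde\varphi_\nu'(0)=0$, and $\av{\tilde\varphi_\nu(U)}=1$. By Eq.~(\ref{eq:deriv}), $\varphi^{(r-2)}_\nu(u)-1$ is a nonzero multiple of $u^{r-2}$ up to $O(|u|^{r-1})$. Since $r-2$ is even, $|d_\nu^{(r-2)}-1|=\Theta(\kappa^{1-r/2})$. As $|d_\nu^{(r)}-1|=O(\kappa^{-r/2})$, it follows that $a_\nu=O(1/\kappa)$. Equation~(\ref{eq:flat}) then gives $\av{|\tilde\varphi_\nu(U)-1|^2}=O(\kappa^{-r})$. For large $\kappa$ the coupling is bounded by $A$, and Eq.~(\ref{eq:upper}) gives error $O(\kappa^{-r})$. It is real and equivariant because $a_\nu=a_{q-\nu}$ is real.

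\subsection*{S4. Short exponential sums}

Equation~(\ref{eq:turan}) is an inequality of Tur\'an type \cite{nazarov}, which we prove directly. Relabel so that $|a_0|$ is largest. Multiply $\psi$ by $e^{-im_0\xi}$, so that $m_0=0$, and order the other frequencies by modulus, so that $|m_j|\ge j/2$. Put $\ell=q^{-1}\sqrt{r/\kappa}\le1/q$ and $h_j=\min\{\ell/r,\pi/|m_j|\}$.

The operator $\psi(\xi)\mapsto\psi(\xi+h_j)-e^{im_jh_j}\psi(\xi)$ removes the $j$th term. It multiplies the constant term by a factor of modulus
\[
2\sin\frac{|m_j|h_j}{2}\ge\frac2\pi|m_j|h_j\ge\frac{j\ell}{\pi r}.
\]
The product of these $r$ operators therefore maps $\psi$ to a constant of modulus at least $|a_0|\,r!\,[\ell/(\pi r)]^r\ge|a_0|[\ell/(\pi e)]^r$. The same product is a sum of $2^r$ translations by amounts in $[0,\ell]$, with coefficients of modulus one. Taking $L^2$ norms on $[-\ell,0]$ gives
\[
\int_{-\ell}^{\ell}|\psi|^2d\xi\ge\ell\,|a_0|^2\Big(\frac{\ell}{2\pi e}\Big)^{2r}.
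\]
On $[-\ell,\ell]$ we have $\rho\ge\rho(0)e^{-r/2}$, and $\rho(0)\ell=q\ell/z\ge\frac14$ by Eq.~(\ref{eq:moments}). Since $4\pi^2e^{5/2}<500$, Eq.~(\ref{eq:turan}) follows.

\subsection*{S5. Attaining the barrier limit}

Let $t=q\xi$, $t'=q\xi'$, and $\gamma=\cos[(t-t')/2]$, so that $\cos t+\cos t'=2\gamma\cos[(t+t')/2]$. By Eq.~(\ref{eq:moments}), the joint density of $(t,t')$ is at most $\kappa e^{-2\kappa}e^{\kappa(\cos t+\cos t')}$.

If $|t-t'|\le\pi$, then $\gamma\ge0$. The second line of Eq.~(\ref{eq:point}) gives
\[
|\varphi_\nu(U)-1|\,e^{\kappa(\cos t+\cos t')}\le\sqrt{\pi r}\,e^{-r\gamma^2/2+2\kappa\gamma}\le\sqrt{\pi r}\,e^{2\kappa^2/r}.
\]
If $|t-t'|>\pi$, then $\gamma<0$ and $|t+t'|<\pi$. Thus $\cos t+\cos t'\le0$, and the left side is at most $3$. Integrating over $[-\pi,\pi]^2$ yields
\[
\av{|\varphi_\nu(U)-1|}\le12\pi^2\kappa\sqrt r\,e^{-2\kappa+2\kappa^2/r}.
\]
For $g_r$ we have $|g_r|\le A$, $\av{|Y_k|}\le A\max_\nu\av{|\varphi_\nu(U)-1|}$, and $\av{Y_k^2}\le2A\av{|Y_k|}$. Equation~(\ref{eq:upper}) now gives Eq.~(\ref{eq:attain}).

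\twocolumngrid
\end{document}
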